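\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\cP{{\mathcal P}}
\def\eps{\varepsilon}

\begin{document}
\title[Decreasing step approximation of invariant measures]{Decreasing step approximation of invariant measures: A necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alfonsi, Bally and Kohatsu-Higa derived Wasserstein rates for decreasing step schemes from a contractive one-step coupling between the scheme and a flow of probability measures. We remove the contraction and find the exact condition that replaces it. All coupled schemes converge at their full order, on all time grids with a given decay index, if and only if the local stability exponent of the invariant measure exceeds the product of the order and the index. This holds on every Polish space and for every $W_p$, and it allows several invariant measures. In the contractive case we remove three hypotheses of the original theorem and determine the optimal rate, steps and constant. We also find the worst-case rate under ergodicity alone. We apply the results to Langevin equations and to McKean-Vlasov equations with phase transitions.
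\end{abstract}
\maketitle

\section{Introduction}

Since the work of Lamberton and Pag\`es~\cite{LP}, Euler schemes with steps $\gamma_n\downarrow0$ have been used to compute invariant measures without asymptotic bias. Their error analysis combines a short time estimate with a stability property of the exact dynamics. For diffusions, Pag\`es and Panloup~\cite{PP} use exponential contraction in $W_1$ up to a multiplicative constant. For constant steps, general criteria of this kind are given by Durmus and Eberle~\cite{DE}, Glatt-Holtz and Mondaini~\cite{GM}, Schuh and Souttar~\cite{SS} and Lyu et al.~\cite{LWY}. Bena\"im et al.~\cite{BBC} treat inhomogeneous Markov chains through the asymptotic pseudo-trajectories of~\cite{BH}.

Alfonsi, Bally and Kohatsu-Higa~\cite{ABK} introduced a framework which covers law-dependent dynamics. A flow $\theta$ on the Wasserstein space and a one-step scheme $\Theta$ are assumed to satisfy, for some $b,\eps>0$ and all small $\gamma$,
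\begin{equation}\label{i1}
W_p^p(\theta_\gamma\mu^1,\Theta_{s,s+\gamma}\mu^2)\le(1-b\gamma)W_p^p(\mu^1,\mu^2)+C_*(1+\|\mu^1\|_p^p+\|\mu^2\|_p^p)\gamma^{1+\eps}.
\end{equation}
Their main result, \cite[Theorem 2.4]{ABK}, also requires that $\theta$ be continuous, have bounded moments and satisfy \eqref{i1} with itself. It gives a unique invariant measure $\nu$. The error in $W_p^p$ is $O(e^{-(b\wedge\eps)t})$ for the flow and $O(n^{-b\wedge\eps})$ for the scheme with steps $1/(a+n)$, with extra factors $t$ and $\ln n$ if $b=\eps$. The order $\gamma_n^\eps$ for more slowly decreasing steps follows from their lemmas and appears in the sequel~\cite{ABCK}, again with $b>0$ and a moment assumption.

These results give sufficient conditions. We ask which property of the flow is really needed for the rate $\gamma_n^\eps$. We allow any $b\in\R$ in \eqref{i1}, which then expresses only a Lipschitz bound and the accuracy of the scheme. To an invariant measure $\nu$ we attach an exponent $\lambda_\nu\ge b$ that depends only on the flow near $\nu$. To the steps we attach the index $w=\lim(1/\gamma_n-1/\gamma_{n-1})$. Our main result, Theorem~\ref{th:main}, states that
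\[
\begin{gathered}
\text{every coupled scheme has error }O(\gamma_n^\eps)\text{ near }\nu\text{, on every grid of index }w\\
\Longleftrightarrow\qquad\lambda_\nu>\eps w .
\end{gathered}
\]
For Markov semigroups the equivalence holds for each grid separately, and the local condition gives convergence from every initial law. The direct implication localizes the argument by blocks of time used in \cite{DE,SS}. The main new point is the converse, a nonlinear relative of the theorems of Perron~\cite{Perron} and Datko~\cite{Datko}. It rests on the fact that pseudo-orbits of the flow can be followed by coupled schemes, although the state space may have no geodesics.

Two further results complete the picture. When $b>0$, Theorem~\ref{th:contr} shows that \eqref{i1} alone implies all the conclusions of \cite[Theorem 2.4]{ABK}, with $e^{-bt}$ in place of $e^{-(b\wedge\eps)t}$. It also identifies the best possible steps and the best constant in front of $n^{-\eps}$. When $b\le0$ and only a rate of ergodicity is known, Theorem~\ref{th:erg} gives the worst-case error up to a constant factor. In particular, exponential ergodicity does not imply the rate $\gamma_n^\eps$.

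Section~\ref{sec:main} contains the statements and the upper bounds, and Section~\ref{sec:conv} the converse. In Section~\ref{sec:ex} we identify the condition $\lambda_\nu>0$ with the logarithmic Sobolev inequality for Langevin equations. We then obtain the rate $1/n$ in $W_2$ at linearly stable equilibria of McKean-Vlasov equations. The examples proving sharpness are in Appendix~\ref{app:sharp}. The letter $C$ denotes a constant whose value may vary.

\section{Framework and main results}\label{sec:main}

Let $(B,d)$ be a complete separable metric space with at least two points, $x_0\in B$, $p\ge1$ and $\eps>0$. The space $\cP_p(B)$ of probability measures with $\|\mu\|_p^p=\int d(x,x_0)^p\mu(dx)<\infty$ is complete for $W_p$, see \cite[Theorem 6.18]{Villani}. We write
\[
D=W_p^p,\qquad\kappa=2^{p-1},\qquad\Gamma(\mu,\mu')=1+\|\mu\|_p^p+\|\mu'\|_p^p .
\]
We often use that $D$ is jointly convex, that $D(\mu,\mu'')\le\kappa D(\mu,\mu')+\kappa D(\mu',\mu'')$, and that
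\begin{equation}\label{Gam}
\Gamma(\mu,\mu')\le2^p\big(1+\|\mu\|_p^p\wedge\|\mu'\|_p^p+D(\mu,\mu')\big).
\end{equation}

A \emph{flow} is a family $(\theta_t)_{t\ge0}$ of maps of $\cP_p(B)$ into itself with $\theta_0=\mathrm{Id}$ and $\theta_{t+s}=\theta_t\theta_s$. No regularity is assumed. It is \emph{affine} if each $\theta_t$ preserves convex combinations, as a Markov semigroup does. A measure $\nu$ is \emph{invariant} if $\theta_t\nu=\nu$ for all $t$. A \emph{scheme} is any family $(\Theta_{s,t})_{0\le s\le t}$ of maps of $\cP_p(B)$ into itself.

\begin{definition}
Let $b\in\R$. The flow $\theta$ and the scheme $\Theta$ are \emph{$(p,b,\eps)$-coupled} if there are $C_*>0$ and $h\in(0,1]$ such that, for all $s\ge0$, $0<\gamma\le h$ and $\mu^1,\mu^2\in\cP_p(B)$,
\begin{equation}\label{coup}
D(\theta_\gamma\mu^1,\Theta_{s,s+\gamma}\mu^2)\le e^{-b\gamma}D(\mu^1,\mu^2)+C_*\Gamma(\mu^1,\mu^2)\gamma^{1+\eps}.
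\end{equation}
We say that $\Theta$ is \emph{of order $\eps$} if this holds for some $b\in\R$.
\end{definition}

Condition \eqref{i1} implies \eqref{coup}. A \emph{grid} $\pi$ is a sequence $t_n=\gamma_1+\dots+\gamma_n\to\infty$ with $\gamma_n>0$ and $t_0=0$. Other initial times are covered by shifting the scheme, which preserves \eqref{coup}. We set
\[
\Theta^\pi_{t_k,t_n}=\Theta_{t_{n-1},t_n}\circ\dots\circ\Theta_{t_k,t_{k+1}},\qquad
\sigma_\lambda(k,n)=\sum_{i=k+1}^ne^{-\lambda(t_n-t_i)}\gamma_i^{1+\eps},
\]
as well as $\mu_n=\Theta^\pi_{0,t_n}\mu$ and $\sigma_\lambda(n)=\sigma_\lambda(0,n)$. A grid is \emph{regular of index} $w\in[0,\infty)$ if $\gamma_n$ decreases strictly to $0$ and $1/\gamma_n-1/\gamma_{n-1}\to w$. This index is the quantity $\varpi$ of \cite{PP,ABK}. It equals $1/c$ for $\gamma_n=c/(a+n)$, and $0$ for $\gamma_n=cn^{-\beta}$ with $0<\beta<1$.

For an invariant measure $\nu$, we define the \emph{local stability exponent}
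\begin{equation}\label{lam}
\lambda_\nu=\sup_{t>0}\frac{-\ln\ell(t)}{t},\qquad\text{where}\quad
\ell(t)=\limsup_{\mu\to\nu,\ \mu\ne\nu}\frac{D(\theta_t\mu,\nu)}{D(\mu,\nu)} .
\end{equation}

\begin{definition}
A regular grid $\pi$ \emph{gives the full rate} at $\nu$ if, for every scheme $\Theta$ of order $\eps$, there are $r>0$ and $k_0$ such that
\[
D(\Theta^\pi_{t_k,t_n}\mu,\nu)=O(\gamma_n^\eps)\quad(n\to\infty)\qquad\text{whenever }k\ge k_0\text{ and }D(\mu,\nu)\le r .
\]
The implicit constant may depend on $\Theta$, $k$ and $\mu$.
\end{definition}

\begin{theorem}\label{th:main}
Let $\theta$ be a flow which admits a scheme of order $\eps$, and let $\nu$ be an invariant measure.
\begin{enumerate}[\upshape(i)]
\item Let $0<\lambda<\lambda_\nu$, let $\Theta$ be of order $\eps$, and suppose that $\theta_t\mu\to\nu$. There are $h_0,A>0$ such that, on every grid with steps at most $h_0$,
\begin{equation}\label{upper}
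D(\mu_n,\nu)\le A\big(e^{-\lambda t_n}D(\mu,\nu)+\sigma_\lambda(n)\big),\qquad n\ge0 .
\end{equation}
This holds with the same $h_0,A$ for all $\mu$ in a neighbourhood of $\nu$, and for all $\mu\in\cP_p(B)$ if $\theta$ is affine.
\item Let $w\ge0$. All regular grids of index $w$ give the full rate at $\nu$ if and only if $\lambda_\nu>\eps w$.
\item If $\theta$ is affine, a given regular grid of index $w$ gives the full rate at $\nu$ if and only if $\lambda_\nu>\eps w$.
\item Fix $a\ge0$. The steps $c/(a+n)$ give the full rate $n^{-\eps}$ if $c\lambda_\nu>\eps$. Among the $c>0$ with $c\lambda_\nu<\eps$, at most one gives it.
\end{enumerate}
\end{theorem}

\begin{remark}
Statement (iii) is false for general flows, see Appendix~\ref{app:relay}, so the word ``all'' is needed in (ii). The converse statements concern the whole class of schemes of order $\eps$. Those built in the proof are law dependent, and a particular scheme may do better.
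\end{remark}

In the contractive case, the invariant measure need not be given in advance.

\begin{theorem}\label{th:contr}
Let a flow $\theta$ and a scheme $\Theta$ be $(p,b,\eps)$-coupled with $b>0$.
\begin{enumerate}[\upshape(i)]
\item There is a unique invariant measure $\nu$, and $D(\theta_t\mu,\theta_t\mu')\le e^{-bt}D(\mu,\mu')$ for all $t,\mu,\mu'$. For every $\mu$ and every grid with $\gamma_n\to0$, we have $D(\mu_n,\nu)=O(\sigma_b(n))$.
\item Let $c=(1+\eps)/b$, $K_*=C_*c^{1+\eps}$ and $\gamma_n=c/(a+n)$ with $a\ge0$. For every $\mu$,
\[
\limsup_{n\to\infty}n^\eps D(\mu_n,\nu)\le K_*\Gamma(\nu,\nu).
\]
\item For all $p,b,\eps,C_*$ there is an example, with $\Gamma(\nu,\nu)=1$, in which $D(\mu_n,\nu)\ge K_*(n+K_*^{1/\eps})^{-\eps}$ for every grid and every $n$.
\end{enumerate}
\end{theorem}

For $\gamma_n=1/(a+n)$, the bound $\sigma_b(n)$ has order $n^{-b\wedge\eps}$, times $\ln n$ if $b=\eps$. Thus (i) contains \cite[Theorem 2.4]{ABK}. The continuity, the moment bound and the self-coupling assumed there are not needed.

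\begin{theorem}\label{th:erg}
Let $b\le0$, let $\psi:\R_+\to(0,\infty)$ be continuous and decrease to $0$, and put
\[
E_n=\min_{0\le k\le n}\big\{\psi(t_n-t_k)+\sigma_b(k,n)\big\}.
\]
Suppose that $\theta$ and $\Theta$ are $(p,b,\eps)$-coupled, that $\nu$ is invariant, and that $D(\theta_t\mu,\nu)\le\psi(t)(1+D(\mu,\nu))$ for all $t,\mu$. Then there are $h_0,A>0$ such that
\[
D(\mu_n,\nu)\le A(1+D(\mu,\nu))E_n
\]
for all $\mu$, all $n$ and all grids with steps at most $h_0$. Conversely, for all $p,b,\eps,\psi$ there is an affine example satisfying these hypotheses in which $D(\mu_n,\nu)\ge E_n$ for every grid and every $n$.
\end{theorem}

\begin{remark}
Take $\psi(t)=e^{-\lambda t}$ and $\gamma_n=c/(a+n)$. The terms with $k>n/2$ in $E_n$ are bounded below. For $k\le n/2$ they have order $z^{-c\lambda}+z^{c|b|+\eps}n^{-\eps}$, where $z=n/(k+1)$. Hence
\[
E_n\asymp n^{-\eps c\lambda/(c\lambda+c|b|+\eps)},
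\]
which is slower than $n^{-\eps}$ for every $c$. Upper bounds with an exponent of this form appear in \cite{BBC}, for Markov chains and smooth test functions. Theorem~\ref{th:erg} shows that in the present framework the loss cannot be avoided.
\end{remark}

\subsection{Coupling on a bounded time interval}

In the rest of this section we write $a_n=D(\mu_n,\nu)$. The hypothesis \eqref{one} below holds for every invariant $\nu$, by \eqref{coup}.

\begin{lemma}\label{lem:fin}
Let $\theta$ and $\Theta$ be $(p,b,\eps)$-coupled. Suppose that $\nu\in\cP_p(B)$ satisfies
\begin{equation}\label{one}
D(\nu,\Theta_{s,s+\gamma}\mu)\le e^{-b\gamma}D(\nu,\mu)+C_*\Gamma(\nu,\mu)\gamma^{1+\eps}
\end{equation}
for all $s,\mu$ and $\gamma\le h$. For each $T$ there is $C_T$ such that, if the steps are at most $h$ and $0\le t_n-t_k\le T$,
\begin{equation}\label{fin}
D(\theta_{t_n-t_k}\mu_k,\mu_n)\le C_T(1+a_k)\sigma_0(k,n).
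\end{equation}
Moreover $\nu$ is invariant, and $D(\theta_t\mu,\theta_t\mu')\le e^{-bt}D(\mu,\mu')$ for all $t,\mu,\mu'$.
\end{lemma}

\begin{proof}
By \eqref{one} and \eqref{Gam}, $1+a_i\le(1+C\gamma_i)(1+a_{i-1})$. Therefore $1+\|\mu_i\|_p^p\le C_T(1+a_k)$ for $k\le i\le n$. Fix any $\mu'$ and put $u_i=D(\theta_{t_i-t_k}\mu',\mu_i)$. By \eqref{coup} and \eqref{Gam},
\[
u_i\le e^{-b\gamma_i+C\gamma_i^{1+\eps}}u_{i-1}+C_T(1+a_k)\gamma_i^{1+\eps}.
\]
Since $\sigma_0(k,n)\le T$, iteration gives, with a larger $C_T$,
\begin{equation}\label{fin2}
D(\theta_{t_n-t_k}\mu',\mu_n)\le e^{-b(t_n-t_k)+C\sigma_0(k,n)}D(\mu',\mu_k)+C_T(1+a_k)\sigma_0(k,n).
\end{equation}
The choice $\mu'=\mu_k$ proves \eqref{fin}.

Now divide $[0,t]$ into $n$ equal steps and let $n\to\infty$, so that $\sigma_0(n)\to0$. Then $\mu_n\to\theta_t\mu$ by \eqref{fin}, and \eqref{fin2} gives the last inequality of the lemma. Finally, for $\mu=\nu$, iterating \eqref{one} gives $a_n\le C\sigma_0(n)\to0$. Hence $\theta_t\nu=\nu$.
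\end{proof}

Under the hypotheses of Theorem~\ref{th:main} we thus have $\lambda_\nu\ge b$, and there is $L\ge0$ with
\begin{equation}\label{lip}
D(\theta_t\mu,\theta_t\mu')\le e^{Lt}D(\mu,\mu').
\end{equation}
In particular the \emph{exact scheme} $\Theta_{s,t}=\theta_{t-s}$ is of order $\eps$. We also need a version of Chung's lemma~\cite{Chung}, proved in Appendix~\ref{app:steps}; compare \cite[Lemma 2.7]{ABK}.

\begin{lemma}\label{lem:steps}
If $\lambda>0$ and $\gamma_n\to0$, then $\sigma_\lambda(n)\to0$. Suppose moreover that the grid is regular of index $w<\lambda/\eps$. If $u_n\ge0$ satisfies $u_n\le e^{-\lambda\gamma_n}u_{n-1}+(K+o(1))\gamma_n^{1+\eps}$, then $\limsup u_n/\gamma_n^\eps\le K/(\lambda-\eps w)$. In particular $e^{-\lambda t_n}+\sigma_\lambda(n)=O(\gamma_n^\eps)$.
\end{lemma}

\subsection{Invariant measure in the contractive case}

\begin{proof}[Proof of Theorem~\ref{th:contr} (i) and (ii)]
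By \eqref{Gam} there is $\tau\in(0,h]$ such that, for $\gamma\le\tau$,
\begin{equation}\label{abs}
D(\theta_\gamma\mu^1,\Theta_{s,s+\gamma}\mu^2)\le e^{-b\gamma/2}D(\mu^1,\mu^2)+C(1+\|\mu^1\|_p^p\wedge\|\mu^2\|_p^p)\gamma^{1+\eps}.
\end{equation}
Taking $\mu^2=\delta_{x_0}$ gives $\|\theta_\tau\mu\|_p\le e^{-b\tau/(2p)}\|\mu\|_p+C$. So there is $R$ such that $\limsup_n\|\theta_{n\tau}\mu\|_p<R$ for every $\mu$.

Let $m\ge1$, $\gamma=\tau/m$ and $S=\Theta_{0,\gamma}$. Applying the last bound to the measures $\theta_{j\gamma}\mu$, $0\le j<m$, shows that $\|\theta_{i\gamma}\mu\|_p\le R$ for all large $i$. For such $i$, we iterate \eqref{abs} $m^2$ times and obtain
\[
D(\theta_{(i+m^2)\gamma}\mu,S^{m^2}\delta_{x_0})\le e^{-bm\tau/2}R^p+Cm^{-\eps},
\]
with $C$ independent of $m$ and $\mu$. The right side tends to $0$ as $m\to\infty$, and $S^{m^2}\delta_{x_0}$ does not depend on $\mu$ or $i$. Hence all the sequences $(\theta_{n\tau}\mu)_n$ are Cauchy and have the same limit $\nu$.

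For every $\gamma\le h$ we also have $\theta_\gamma\theta_{n\tau}\mu=\theta_{n\tau}\theta_\gamma\mu\to\nu$. Passing to the limit in \eqref{coup} with $\mu^1=\theta_{n\tau}\mu$ gives \eqref{one}. Lemma~\ref{lem:fin} yields the invariance of $\nu$ and the contraction, which implies uniqueness.

Let now $\gamma_n\to0$. By \eqref{abs} with $\mu^1=\nu$ and Lemma~\ref{lem:steps}, $a_n\to0$. Then \eqref{one} gives
\[
a_n\le e^{-b\gamma_n}a_{n-1}+\big(C_*\Gamma(\nu,\nu)+o(1)\big)\gamma_n^{1+\eps}.
\]
Since $e^{-bt_n}=O(\sigma_b(n))$, we get $a_n=O(\sigma_b(n))$. For the steps in (ii) we have $b-\eps w=1/c$, and Lemma~\ref{lem:steps} gives the stated constant.
\end{proof}

\subsection{Convergence under local stability}

The hypotheses of Theorem~\ref{th:main} are in force in this subsection.

\begin{lemma}\label{lem:stab}
If $0<\lambda<\lambda_\nu$, there are $M\ge1$ and $r>0$ such that
\begin{equation}\label{stab}
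D(\theta_t\mu,\nu)\le Me^{-\lambda t}D(\mu,\nu)\qquad\text{for }t\ge0\text{ and }D(\mu,\nu)\le r .
\end{equation}
If $\theta$ is affine, one can take $r=\infty$.
\end{lemma}

\begin{proof}
Choose $T$ with $\ell(T)<e^{-\lambda T}$. Then $D(\theta_T\mu,\nu)\le e^{-\lambda T}D(\mu,\nu)$ on a ball around $\nu$. Iteration and \eqref{lip} give \eqref{stab}.

Let $\theta$ be affine, and let $M,r$ correspond to some $\lambda'\in(\lambda,\lambda_\nu)$. Suppose that $x=D(\mu,\nu)>r$ and put $s=r/x$. By convexity, \eqref{stab} applies to $(1-s)\nu+s\mu$, so that
\begin{equation}\label{dil}
D((1-s)\nu+s\theta_t\mu,\nu)\le Mre^{-\lambda't}.
\end{equation}
We use this bound in two ways.

First, for any $\rho$, the measures $\rho^j=(1-s)^j\nu+(1-(1-s)^j)\rho$ tend to $\rho$. Convexity gives $D(\rho^j,\rho^{j+1})\le(1-s)^jD(\nu,\rho^1)$. Summing the $p$-th roots, we get
\[
W_p(\rho,\nu)\le\frac ps\,W_p((1-s)\nu+s\rho,\nu);
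\]
see \cite{Peyre} for an infinitesimal analogue when $p=2$. With \eqref{dil}, this yields $D(\theta_t\mu,\nu)\le(px/r)^pMre^{-\lambda't}$. So \eqref{stab} holds on every ball, with $M$ depending on the radius.

Second, choose $T$ such that $\eta=(Me^{-\lambda'T})^{1/p}$ satisfies $(3\eta)^p\le e^{-\lambda T}$. Choose $R$ such that $f=(d(\cdot,x_0)-R)_+$ satisfies $\|f\|_{L^p(\nu)}\le\eta r^{1/p}$. Since $f$ is $1$-Lipschitz, \eqref{dil} gives $s^{1/p}\|f\|_{L^p(\theta_T\mu)}\le2\eta r^{1/p}$. Therefore
\[
W_p(\theta_T\mu,\nu)\le\|\nu\|_p+R+2\eta x^{1/p}.
\]
Thus $D(\theta_T\mu,\nu)\le e^{-\lambda T}D(\mu,\nu)$ outside some ball. We iterate this until the orbit enters that ball, using \eqref{lip} at intermediate times, and then apply the first estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} (i) and of sufficiency in (ii)--(iv)]
Take $\lambda'\in(\lambda,\lambda_\nu)$ and the corresponding $M,r$ from Lemma~\ref{lem:stab}. Choose $T$ with $\kappa Me^{-(\lambda'-\lambda)T}\le1/2$, and then $h_0\le h$ with $\kappa C_{T+1}(T+1)h_0^\eps\le\frac12e^{-\lambda(T+1)}$. If $a_k\le r$ and $u=t_n-t_k\in[0,T+1]$, then \eqref{fin} and \eqref{stab} give
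\begin{align}
a_n&\le\kappa Me^{-\lambda'u}a_k+\kappa C_{T+1}(1+a_k)\sigma_0(k,n)\notag\\
&\le\big(\kappa Me^{-(\lambda'-\lambda)u}+\tfrac12\big)e^{-\lambda u}a_k+C'\sigma_\lambda(k,n),\label{block}
\end{align}
where $C'=\kappa C_{T+1}e^{\lambda(T+1)}$. Cut the grid into consecutive blocks with lengths in $[T,T+1]$. If $k<n$ are the endpoints of a block and $a_k\le r$, then
\[
a_n\le e^{-\lambda(t_n-t_k)}a_k+C'\sigma_\lambda(k,n).
\]
If $r<\infty$, we decrease $h_0$ so that $e^{-\lambda T}r+C'(T+1)h_0^\eps\le r$. Suppose that $a_0\le r$. By induction, every endpoint $n$ satisfies $a_n\le r$ and $a_n\le e^{-\lambda t_n}a_0+C'\sigma_\lambda(n)$. Inside the blocks we use \eqref{block}. This proves \eqref{upper} uniformly for $D(\mu,\nu)\le r$.

Suppose now that $a_0>r$ and $\theta_t\mu\to\nu$. Choose $T'$ such that $\kappa D(\theta_t\mu,\nu)\le r/2$ for $t\ge T'$, and let $t_k$ be the first grid point after $T'$. If $h_0$ is small, \eqref{fin} gives $a_k\le r$ and a bound on $a_0,\dots,a_k$ independent of the grid. The previous case, started at $t_k$, gives \eqref{upper}.

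If $\lambda_\nu>\eps w$, take $\lambda\in(\eps w,\lambda_\nu)$ and apply \eqref{upper} from any time $t_k$ after which the steps are at most $h_0$. Lemma~\ref{lem:steps} gives the full rate.
\end{proof}

\subsection{Convergence under ergodicity alone}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:erg}]
Choose $T$, and then $h_0\le h$, such that $\kappa\psi(T)+\kappa C_{T+1}(T+1)h_0^\eps\le1/2$. By \eqref{fin}, we have $a_n\le(1+a_k)/2$ if $T\le t_n-t_k\le T+1$, and $a_n\le C(1+a_k)$ if $0\le t_n-t_k\le T+1$. Hence $\sup_na_n\le C(1+a_0)$. It follows that $\Gamma(\theta_t\mu_k,\mu_i)\le C(1+a_0)$ for all $t,k,i$. Iterating \eqref{coup} now gives $D(\theta_{t_n-t_k}\mu_k,\mu_n)\le C(1+a_0)\sigma_b(k,n)$ for all $k\le n$. We combine this with $D(\theta_{t_n-t_k}\mu_k,\nu)\le C(1+a_0)\psi(t_n-t_k)$ and minimize over $k$.
\end{proof}

\section{Tools for the converse}\label{sec:conv}

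The hypotheses of Theorem~\ref{th:main} are in force. For a regular grid of index $w$ we put $\Delta_n=\gamma_n^\eps$ and $\alpha=\eps w$. The identity
\begin{equation}\label{ratio}
\gamma_n/\gamma_{n-1}=1-\gamma_n(1/\gamma_n-1/\gamma_{n-1})
\end{equation}
shows that $\Delta_n/\Delta_{n-1}=e^{-(\alpha+o(1))\gamma_n}$. So $t_n^{-1}\ln\Delta_n\to-\alpha$, and for each $T$,
\begin{equation}\label{slow}
\Delta_n\sim\Delta_ke^{-\alpha(t_n-t_k)}\quad\text{as }k\to\infty,\text{ uniformly for }0\le t_n-t_k\le T .
\end{equation}

\subsection{From pseudo-orbits to schemes}

A \emph{pseudo-orbit} is a sequence $(\rho_n)_{n\ge0}$ in $\cP_p(B)$ with two properties. First, $D(\rho_n,\theta_{\gamma_n}\rho_{n-1})\le\Delta_n$ for all $n\ge1$. Second, the \emph{jump times}, that is, the $t_n$ with $\rho_n\ne\theta_{\gamma_n}\rho_{n-1}$, are at least $1$ apart. A coupled scheme can only make errors of size $\gamma_n\Delta_n$ in one step. It can nevertheless catch up with each jump by mixing its state with $\rho_n$, much as in the nudging method of data assimilation.

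\begin{lemma}\label{lem:real}
For every pseudo-orbit there is a scheme $\Theta$ of order $\eps$, depending only on $t-s$, such that $D(\Theta^\pi_{t_k,t_n}\rho_k,\rho_n)\le2\kappa\Delta_n$ for all large $k$ and all $n\ge k$.
\end{lemma}

\begin{proof}
Put $K=L+\alpha+1+\ln(2\kappa)$. Take $k_1\ge1$ such that $K\gamma_n\le1$ and $\Delta_{n-1}\le e^{(\alpha+1)\gamma_n}\Delta_n$ for $n>k_1$. Since the steps are distinct, we may define for $n>k_1$
\[
\Theta_{s,s+\gamma_n}\mu=\theta_{\gamma_n}\big((1-\eta)\mu+\eta\rho_{n-1}\big),\qquad
\eta=K\gamma_n\min\Big(1,\frac{2\kappa\Delta_{n-1}}{D(\mu,\rho_{n-1})}\Big),
\]
where the minimum is $1$ if $\mu=\rho_{n-1}$. For all other step lengths, let $\Theta$ be the exact scheme. By \eqref{lip} and convexity,
\begin{align*}
D(\theta_{\gamma_n}\mu',\Theta_{s,s+\gamma_n}\mu)&\le e^{L\gamma_n}\big[(1-\eta)D(\mu',\mu)+\eta D(\mu',\rho_{n-1})\big]\\
&\le e^{L\gamma_n}\big[(1+\kappa\eta)D(\mu',\mu)+\kappa\eta D(\mu,\rho_{n-1})\big]\\
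&\le e^{(L+\kappa K)\gamma_n}D(\mu',\mu)+C\gamma_n^{1+\eps}.
\end{align*}
So $\Theta$ is of order $\eps$.

Let $k\ge k_1$, and set $\zeta_n=\Theta^\pi_{t_k,t_n}\rho_k$ and $u_n=D(\zeta_n,\rho_n)/\Delta_n$. We show by induction that $u_n\le2\kappa$, starting from $u_k=0$. If $u_{n-1}\le2\kappa$, then $\eta=K\gamma_n$ at step $n$, and
\[
v_n:=\frac{D(\zeta_n,\theta_{\gamma_n}\rho_{n-1})}{\Delta_n}\le e^{(L+\alpha+1)\gamma_n}(1-K\gamma_n)u_{n-1}\le(2\kappa)^{-\gamma_n}u_{n-1}.
\]
If $t_n$ is not a jump time, then $u_n=v_n\le2\kappa$. At the first jump after $t_k$ we have $v_n=0$. At each later jump we have $v_n\le1$, because at least one unit of time has elapsed since the previous one. In both cases $u_n\le\kappa(v_n+1)\le2\kappa$.
\end{proof}

An \emph{excursion after $k$} is a pseudo-orbit with $\rho_n=\nu$ for $n<k$ and for all large $n$. A gliding hump argument turns the full rate into a uniform bound.

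\begin{lemma}\label{lem:exc}
If $\pi$ gives the full rate, there are $A_0$ and $k_1$ such that every excursion after $k_1$ satisfies $D(\rho_n,\nu)\le A_0\Delta_n$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Otherwise we can choose excursions, the $j$-th with $\sup_nD(\rho_n,\nu)/\Delta_n>j$, each starting more than one unit of time after the last jump of the previous one. Their concatenation is a pseudo-orbit with $\rho_k=\nu$ for infinitely many $k$ and $\limsup D(\rho_n,\nu)/\Delta_n=\infty$. For the scheme of Lemma~\ref{lem:real} and arbitrarily large $k$, the error $D(\Theta^\pi_{t_k,t_n}\nu,\nu)$ is then not $O(\Delta_n)$. This is a contradiction.
\end{proof}

\subsection{Necessity of exponential stability}

To apply Lemma~\ref{lem:exc} to a true orbit, we must bring that orbit back to $\nu$. This is possible for affine flows, and also under the condition
\begin{equation}\label{R}
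\limsup_{t\to\infty}t^{-1}\ln D(\theta_t\mu,\nu)<-\alpha\quad\text{for all }\mu\text{ in a neighbourhood of }\nu .
\end{equation}

\begin{lemma}\label{lem:nec}
Suppose that $\pi$ gives the full rate, and that either \eqref{R} holds or $\theta$ is affine. Put $A=e^LA_0$. If $k$ is large and $D(\mu,\nu)\le\Delta_k$, then
\begin{equation}\label{nec1}
D(\theta_t\mu,\nu)\le A\Delta_n\qquad\text{whenever }t\ge0\text{ and }t_n\le t_k+t<t_{n+1}.
\end{equation}
Moreover, for each $T$, all $\mu$ close enough to $\nu$ satisfy
\begin{equation}\label{nec2}
D(\theta_t\mu,\nu)\le2Ae^{-\alpha t}D(\mu,\nu),\qquad0\le t\le T .
\end{equation}
In particular $\lambda_\nu\ge\alpha$.
\end{lemma}

\begin{proof}
Let $k$ be large, $\mu$ close to $\nu$, and $\xi_n=\theta_{t_n-t_k}\mu$ for $n\ge k$. We claim that a pseudo-orbit which eventually coincides with $(\xi_n)$ can be modified, beyond any prescribed index, so that it ends at $\nu$. Under \eqref{R} we have $D(\xi_n,\nu)=o(\Delta_n)$, and one late jump suffices. If $\theta$ is affine, the full rate for the exact scheme gives an integer $G$ with $D(\xi_n,\nu)\le G\Delta_n$ for all $n\ge k$. The sequence
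\begin{equation}\label{mix}
\rho_n=(1-s_n)\nu+s_n\xi_n
\end{equation}
follows the flow while $s_n$ is constant, and $D(\rho_n,\theta_{\gamma_n}\rho_{n-1})\le|s_n-s_{n-1}|D(\xi_n,\nu)$ by convexity. So we can lower $s_n$ from $1$ to $0$ in $G$ equal jumps. This proves the claim.

If $D(\mu,\nu)\le\Delta_k$, we stay at $\nu$ before $t_k$, jump to $\mu$ at $t_k$, follow $\xi$ beyond the index $n$, and return to $\nu$. Lemma~\ref{lem:exc} gives $D(\xi_n,\nu)\le A_0\Delta_n$, and \eqref{lip} gives \eqref{nec1}.

For $\mu\ne\nu$, let $k$ be the last index with $\Delta_k\ge D(\mu,\nu)$. As $\mu\to\nu$ we have $k\to\infty$ and $\Delta_k\sim D(\mu,\nu)$. So \eqref{nec1} and \eqref{slow} imply \eqref{nec2}. Hence $\ell(T)\le2Ae^{-\alpha T}$ for all $T$, and $\lambda_\nu\ge\alpha$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
\emph{Part (ii).} Suppose that $\lambda_\nu\le\alpha=\eps w$. We build a grid that does not give the full rate. Start from $\gamma_1=1$ and proceed in stages $j=1,2,\dots$, using in stage $j$ the rule
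\[
1/\gamma_n=1/\gamma_{n-1}+w+1/j .
\]
Each stage will be finite, and we prolong it at least until $\gamma_n\le1/j$. The grid is then regular of index $w$. If the steps $k+1,\dots,n$ belong to stage $j$, then \eqref{ratio} gives
\begin{equation}\label{stage}
\Delta_n\le\Delta_ke^{-(\alpha+\eps/j)(t_n-t_k)}.
\end{equation}

Assume first that \eqref{R} fails. There are then $\mu^i\to\nu$ with $\limsup_tt^{-1}\ln D(\theta_t\mu^i,\nu)\ge-\alpha$. We prolong stage $j$ until, for each $i\le j$, it contains an index $n$ with $D(\theta_{t_n}\mu^i,\nu)\ge j\Delta_n$. This takes finitely many steps, since otherwise \eqref{stage} and \eqref{lip} would give $D(\theta_t\mu^i,\nu)=O(e^{-(\alpha+\eps/j)t})$ for some $i$. By \eqref{lip}, $D(\theta_{t_n-t_k}\mu^i,\nu)\ge e^{-Lt_k}D(\theta_{t_n}\mu^i,\nu)$. So, for all $i$ and $k$, the error of the exact scheme started from $\mu^i$ at $t_k$ is not $O(\Delta_n)$.

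Assume next that \eqref{R} holds. By \eqref{lam}, $\ell(t)\ge e^{-\alpha t}$ for all $t$. At the beginning of stage $j$, we can therefore choose $\mu^j\ne\nu$, with $D(\mu^j,\nu)$ below the current value of $\Delta$, such that
\[
D(\theta_{j^2}\mu^j,\nu)\ge\tfrac12e^{-\alpha j^2}D(\mu^j,\nu).
\]
We prolong the stage until we meet the index $k$ with $\Delta_{k+1}<D(\mu^j,\nu)\le\Delta_k$, and then beyond the time $t_k+j^2$. If the resulting grid gave the full rate, \eqref{nec1} and \eqref{stage} would imply, for large $j$,
\[
\tfrac12e^{-\alpha j^2}\Delta_{k+1}\le A\Delta_ke^{-(\alpha+\eps/j)(j^2-1)}.
\]
This is impossible as $j\to\infty$, because $\Delta_{k+1}/\Delta_k\to1$.

\emph{Part (iii).} Let $\theta$ be affine and let $\pi$ give the full rate. We obtain the strict inequality by entering an orbit gradually, as in the linear theory \cite{Perron,Datko}. Fix an integer $N>4A^2$, with $A$ from Lemma~\ref{lem:nec}. Let $x=D(\mu,\nu)>0$ be small and let $k$ be the last index with $\Delta_k\ge4Ax/N$, so that $\Delta_k\sim4Ax/N$ as $x\to0$. By \eqref{nec2} and \eqref{slow}, $\xi_n=\theta_{t_n-t_k}\mu$ satisfies
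\[
D(\xi_n,\nu)\le N\Delta_n\qquad\text{for }0\le t_n-t_k\le2N .
\]
Starting from $\nu$, we can thus raise $s_n$ in \eqref{mix} from $0$ to $1$ by $N$ equal jumps within $[t_k,t_k+2N]$. We complete this to an excursion by the claim in the proof of Lemma~\ref{lem:nec}. Let $n$ be the last index with $t_n\le t_k+2N$. Lemma~\ref{lem:exc} and \eqref{lip} give $D(\theta_{2N}\mu,\nu)\le A\Delta_n$. Letting $x\to0$, we obtain
\[
\ell(2N)\le\frac{4A^2}Ne^{-2N\alpha}<e^{-2N\alpha},
\]
and therefore $\lambda_\nu>\alpha$.

\emph{Part (iv).} Suppose that two values $c'<c$ both give the full rate. For $c'$ we have $t_n=c'\ln n+O(1)$. The exact scheme and \eqref{lip} then give $D(\theta_t\mu,\nu)=O(e^{-\eps t/c'})$ for $\mu$ near $\nu$. So \eqref{R} holds with $\alpha=\eps/c$, and Lemma~\ref{lem:nec} gives $c\lambda_\nu\ge\eps$.
\end{proof}

\section{Examples without contraction conditions}\label{sec:ex}

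In this section $B$ is a Euclidean space, $p=2$, and $Z$ is a standard Brownian motion. We use the following result of Wang \cite[Section 2]{Wang}. Let $P_t$ be the semigroup of $dX_t=v(X_t)dt+\sqrt2\,dZ_t$, where $v$ is $C^1$ and Lipschitz, and let $\nu$ be invariant for $P_t$. If $\nu$ satisfies a logarithmic Sobolev inequality, there are $C,\lambda>0$ with
\begin{equation}\label{wang}
W_2(\mu P_t,\nu)\le Ce^{-\lambda t}W_2(\mu,\nu)\qquad\text{for all }t,\mu .
\end{equation}
This is the case when, for some $R,q>0$,
\begin{equation}\label{diss}
\langle x-y,v(x)-v(y)\rangle\le-q|x-y|^2\qquad\text{for }|x-y|\ge R .
\end{equation}

\subsection{Langevin equations}

\begin{proposition}
Let $v=-\nabla U$, where $U$ is $C^2$ with bounded Hessian and $\nu=e^{-U}dx\in\cP_2$. For the flow $\theta_t\mu=\mu P_t$, a regular grid of index $0$ gives the full rate at $\nu$ if and only if $\nu$ satisfies a logarithmic Sobolev inequality.
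\end{proposition}

\begin{proof}
Let $K$ bound the Hessian. The flow is affine and satisfies \eqref{lip} with $L=2K$. By Theorem~\ref{th:main}~(iii), the full rate is equivalent to $\lambda_\nu>0$. The logarithmic Sobolev inequality implies this by \eqref{wang}.

Conversely, if $\lambda_\nu>0$, Lemma~\ref{lem:stab} gives $T$ with $W_2(\mu P_T,\nu)\le\frac12W_2(\mu,\nu)$ for \emph{all} $\mu\in\cP_2$. Let $H$ and $I$ be the entropy and the Fisher information relative to $\nu$. Let $d\mu/d\nu$ be smooth, positive and constant outside a compact set. We have the classical estimates $I(\mu P_t)\le e^{2Kt}I(\mu)$, see \cite{BGL}, and $W_2(\mu,\mu P_T)\le\int_0^TI(\mu P_t)^{1/2}dt$, see \cite{OV}. They give
\[
W_2(\mu,\nu)\le2W_2(\mu,\mu P_T)\le2Te^{KT}I(\mu)^{1/2}.
\]
The HWI inequality $H\le W_2I^{1/2}+\frac K2W_2^2$ of \cite{OV} yields $H(\mu)\le CI(\mu)$, and we conclude by density.
\end{proof}

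\subsection{McKean-Vlasov equations with several invariant measures}

Let $\theta$ be the flow of
\begin{equation}\label{MV}
dX_t=\beta(X_t,\mathcal L(X_t))dt+\sqrt2\,dZ_t,\qquad\beta(x,\mu)=\int F(x,y)\mu(dy),
\end{equation}
where $F$ is $C^2$ with bounded first and second derivatives. The Euler scheme $\Theta_{s,s+\gamma}\mu$ is the law of $Y+\gamma\beta(Y,\mu)+\sqrt2Z_\gamma$, with $Y\sim\mu$ independent of $Z$.

\begin{lemma}\label{lem:euler}
The Euler scheme is of order $\eps=2$.
\end{lemma}

\begin{proof}
Let $(X_0,Y)$ be an optimal coupling of $(\mu^1,\mu^2)$, independent of $Z$, and let $\gamma\le1$. Apply It\^o's formula to $F(X_u,\tilde X_u)$, where $\tilde X$ is an independent copy of $X$, and integrate out $\tilde X$. This gives $\beta(X_u,\theta_u\mu^1)-\beta(X_0,\mu^1)=M_u+V_u$ for $u\le1$. Here $M$ is a stochastic integral with $\E|M_u|^2\le Cu$, and $\E|V_u|^2\le C\Gamma(\mu^1,\mu^2)u^2$. The difference between $X_\gamma$ and the Euler step is $Q+\int_0^\gamma M_udu+\int_0^\gamma V_udu$, where
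\[
Q=X_0-Y+\gamma\big(\beta(X_0,\mu^1)-\beta(Y,\mu^2)\big),\qquad\E|Q|^2\le(1+C\gamma)D(\mu^1,\mu^2).
\]
The first two terms are orthogonal in $L^2$. The mean square of the difference is thus at most
\[
(1+\gamma)(\E|Q|^2+C\gamma^3)+C(1+\gamma^{-1})\Gamma(\mu^1,\mu^2)\gamma^4\le e^{C\gamma}D(\mu^1,\mu^2)+C\Gamma(\mu^1,\mu^2)\gamma^3 .\qedhere
\]
\end{proof}

Let $\nu\in\cP_2$ be invariant, and suppose that $v=\beta(\cdot,\nu)$ satisfies \eqref{diss}. We call $\nu$ \emph{linearly stable} if there are $C,\lambda,r>0$ such that
\begin{equation}\label{cor}
W_1(\theta_t\mu,\nu)\le Ce^{-\lambda t}W_1(\mu,\nu)\qquad\text{whenever }W_1(\mu,\nu)\le r .
\end{equation}
The name is justified by Cormier \cite[Section 2]{Cormier}, who characterizes \eqref{cor} by the location of the zeros of a Fredholm determinant attached to the linearized equation. Local stability of the flow in $W_p$ is studied in \cite{FZ}.

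\begin{theorem}\label{th:MV}
Let $\nu$ be linearly stable. Then $\lambda_\nu>0$. If $c>2/\lambda_\nu$, if $\theta_t\mu\to\nu$ in $W_2$ and if $a$ is large enough, the Euler scheme with steps $c/(a+n)$ satisfies $W_2(\mu_n,\nu)=O(1/n)$.
\end{theorem}

\begin{proof}
The measure $\nu$ is invariant for the semigroup $P_t$ with drift $v$. By \eqref{wang} there is $T$ with $W_2(\rho P_T,\nu)\le\frac12W_2(\rho,\nu)$ for all $\rho$. Since $|\beta(x,\rho)-v(x)|\le CW_1(\rho,\nu)$, synchronous coupling gives
\[
W_2(\theta_T\rho,\rho P_T)\le C\sup_{u\le T}W_1(\theta_u\rho,\nu).
\]
Put $z_j=W_2(\theta_{jT}\rho,\nu)$. If $z_0\le r$, then \eqref{cor} yields $z_{j+1}\le\frac12z_j+Ce^{-\lambda jT}z_0$. So $\ell(jT)<1$ for large $j$, and $\lambda_\nu>0$. We conclude with Theorem~\ref{th:main}~(i) and Lemmas~\ref{lem:euler} and~\ref{lem:steps}.
\end{proof}

\begin{example}
On $\R$, take $F(x,y)=-x+J\tanh y$ with $J>0$, and put $G(m)=J\E\tanh(m+Z_1)$. The law $\nu=\mathcal N(m,1)$ is invariant whenever $G(m)=m$. Let us check that $\lambda_\nu=2(1-g)$, where $g=G'(m)>0$.

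The laws $\mathcal N(m',1)$ evolve by $\dot m'=G(m')-m'$, so $\ell(t)\ge e^{-2(1-g)t}$. For general $\mu$, write $X_t=\bar X_t+e^{-t}\xi+y_t$. Here $\bar X$ is the stationary solution driven by the same noise, $\xi=X_0-\bar X_0$ satisfies $\|\xi\|_{L^2}=W_2(\mu,\nu)$, and $y$ is deterministic with $y_0=0$. Then
\[
|\dot y_t+(1-g)y_t|\le Je^{-t}\|\xi\|_{L^2}+Cy_t^2 .
\]
Letting $\mu\to\nu$ at fixed $t$ gives $\ell(t)\le(1+J/g)^2e^{-2(1-g)t}$, which proves the formula.

For large $J$ the equation $G(m)=m$ has the root $0$ and two roots close to $\pm J$, at which $g<1$. Since the invariant measure is not unique, \eqref{i1} cannot hold with $b>0$ for any equivalent distance. Still, Theorem~\ref{th:main}~(i) gives $W_2(\mu_n,\nu)=O(1/n)$ in the basin of each of the two outer measures, for $c>1/(1-g)$ and large $a$.
\end{example}

\appendix

\section{Proof of Lemma~\ref{lem:steps}}\label{app:steps}

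Suppose that $v_n\le(1-q\gamma_n)v_{n-1}+K'\gamma_n$ for large $n$, with $q>0$. Then $v_n-K'/q\le(1-q\gamma_n)(v_{n-1}-K'/q)$, and $\sum\gamma_n=\infty$ gives $\limsup v_n\le K'/q$. For the first claim, take $v_n=\sigma_\lambda(n)$, $q=\lambda/2$ and any $K'>0$. For the second, take $v_n=u_n/\gamma_n^\eps$. By \eqref{ratio}, any $q\in(0,\lambda-\eps w)$ and any $K'>K$ are admissible. The last claim is the case $u_n=e^{-\lambda t_n}+\sigma_\lambda(n)$.\qed

\section{Sharpness of the results}\label{app:sharp}

\subsection{Proof of Theorem~\ref{th:contr} (iii)}

Let $B=\{0,1\}$ with $d(0,1)=1$ and $x_0=0$. Identify $\mu$ with $m=\mu(\{1\})$, so that $D(m,m')=|m-m'|$. Put
\[
\theta_tm=e^{-bt}m,\qquad\Theta_{s,s+\gamma}m=\min(1,e^{-b\gamma}m+C_*\gamma^{1+\eps}).
\]
Then \eqref{coup} holds, and $\nu=\delta_0$. Start from $m_0=1$. Given $n\ge1$, let $k\le n$ be the last index with $m_k=1$, and put $z=e^{-(t_n-t_k)/c}$. Then $m_n=z^{1+\eps}+C_*\sigma_b(k,n)$. Comparison with an integral and H\"older's inequality give
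\[
c(1-z)\le\sum_{i=k+1}^n\gamma_ie^{-(t_n-t_i)/c}\le n^{\eps/(1+\eps)}\sigma_b(k,n)^{1/(1+\eps)}.
\]
So $m_n\ge z^{1+\eps}+K_*n^{-\eps}(1-z)^{1+\eps}$. The minimum of the right side over $z\in[0,1]$ is $K_*(n+K_*^{1/\eps})^{-\eps}$.\qed

This example also attains the rate $e^{-bt}$. It satisfies \eqref{i1} with any $b'<b$ in place of $b$. By continuity in $b$, neither that rate nor the constant $K_*$ can be improved under \eqref{i1}.

\subsection{Proof of the lower bound in Theorem~\ref{th:erg}}

Let $B$ be the set of continuous functions $f$ on $\R_+$ with $0\le f\le\psi$, and put
\[
d(f,g)^p=\sup_{u\ge0}e^{bu}|f(u)-g(u)| .
\]
Both $d$ and $d^p$ are metrics. The map $f\mapsto e^{b\,\cdot}f$ identifies $B$ with a closed subset of $C_0(\R_+)$, so $B$ is complete and separable. Let $\theta_t$ and $\Theta_{s,s+\gamma}$ be the push-forwards by
\[
\phi_tf(u)=f(u+t),\qquad\Phi_\gamma f(u)=\min\big(\psi(u),f(u+\gamma)+\gamma^{1+\eps}e^{-bu}\big).
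\]
We have $d(\phi_tf,\phi_tg)^p\le e^{-bt}d(f,g)^p$ and $d(\phi_\gamma g,\Phi_\gamma g)^p\le\gamma^{1+\eps}$. The triangle inequality for $d^p$ gives \eqref{coup}. The measure $\nu=\delta_0$ is invariant and $D(\theta_t\mu,\nu)\le\psi(t)$. Start from the Dirac mass at $f_0=\psi$. By induction, $\mu_n$ is the Dirac mass at
\[
f_n(u)=\min_{0\le k\le n}\big\{\psi(u+t_n-t_k)+e^{-bu}\sigma_b(k,n)\big\}.
\]
Hence $D(\mu_n,\nu)\ge f_n(0)=E_n$.\qed

\subsection{One grid does not suffice for nonlinear flows}\label{app:relay}

We construct a flow with $\lambda_\nu\le0$ for which $\gamma_n=n^{-1/2}$ gives the full rate. Take $p=1$. Let $B$ be the space of real arrays $(x_{j,i})_{1\le i\le j}$ tending to $0$, with the supremum norm and base point $0$. Put $r_j=2^{-j}$ and $g(z)=9\min(1,(z-1)_+)$. Let $\phi_t$ be the flow of the Lipschitz system
\[
\dot x_{j,i}=-x_{j,i}+r_jg(x_{j,i-1}/r_j),\qquad x_{j,0}:=0 .
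\]
For $t>0$, let $\theta_t\mu$ be the Dirac mass at $\phi_t(\bar\mu)$, where $\bar\mu$ is the mean of $\mu$. This flow satisfies \eqref{lip}, and $\nu=\delta_0$ is invariant.

Start from $x_{j,1}=9r_j$, with all other coordinates zero. Since $9(1-e^{-1})e^{-1}>2$, induction on $i\le j$ gives $x_{j,i}\ge2r_j$ on $[i-1,i]$. Letting $j\to\infty$, we get $\ell(t)\ge2/9$ for all $t$. By Lemma~\ref{lem:stab}, $\lambda_\nu\le0$.

Now run any scheme of order $\eps$ from a late time $t_k$, and call its iterates $\mu_n$. By \eqref{coup}, $W_1(\mu_n,\theta_{\gamma_n}\mu_{n-1})\le C(1+\|\mu_{n-1}\|_1)\gamma_n^{1+\eps}$. As $|\phi_\gamma x|\le e^{-\gamma}|x|+9\gamma$, the moments $\|\mu_n\|_1$ are bounded. Set $y(t)=\phi_{t-t_n}(\bar\mu_n)$ on $[t_n,t_{n+1})$. This path solves the system, except for jumps of size $O(\gamma_n^{1+\eps})$ at the times $t_n$. Variation of constants, Lemma~\ref{lem:steps} and $\gamma_n\asymp1/t_n$ give
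\[
|y_{j,i}(t)|\le C_1t^{-\eps}+r_j\int_{t_k}^te^{-(t-u)}g(y_{j,i-1}(u)/r_j)\,du .
\]
Define $\tau_j$ by $C_1\tau_j^{-\eps}=r_j/2$, with $C_1$ so large that $\tau_1\ge t_k$. Since $9e^{-3}<1/2$, induction on $i$ gives $|y_{j,i}(t)|\le r_j$ for $t\ge\tau_j+3i$. So the integrand vanishes after $T_j=\tau_j+3j$. As $r_j=O(T_j^{-\eps})$, we obtain, uniformly in $j$ and $i$,
\[
|y_{j,i}(t)|\le C_1t^{-\eps}+9r_je^{-(t-T_j)_+}=O(t^{-\eps}).
\]
Therefore $W_1(\mu_n,\nu)\le|y(t_n-)|+O(\gamma_n^{1+\eps})=O(\gamma_n^\eps)$.\qed

\end{document}
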